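\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SMKH}{\mathsf{MetCH_{sep}}}
\newcommand{\upset}{\mathord{\uparrow}\mkern1mu}

\title[A short proof of Barr-coexactness]{A short proof of Barr-coexactness for metric compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric compact Hausdorff space, regular category, exact category, Ekeland's variational principle}
\subjclass[2020]{18E08, 54E45, 54F05}

\begin{document}

\begin{abstract}
A \emph{metric compact Hausdorff space} is a compact Hausdorff space carrying a lower semicontinuous Lawvere metric. Abbadini and Hofmann proved that the separated ones form a category whose dual is Barr-exact.

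We give a short, self-contained proof of their theorem. Coregularity follows from one formula for extending a metric from a closed subspace. Effectiveness of equivalence corelations follows from Ekeland's variational principle, which for compact spaces takes a few lines to prove.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Reversing the arrows in a category of compact spaces often produces a category of algebras. Stone duality \cite{Sto36} is the standard example, and Duskin \cite{Dus69} found the same behaviour for all compact Hausdorff spaces, once infinitary operations are admitted. For Nachbin's compact ordered spaces, the dual was first shown to be a quasivariety \cite{HNN18} and then a variety \cite{Abb19,AR20}. The categorical content of the second step is Barr-exactness.

Metric compact Hausdorff spaces \cite{Tho09,HR18} generalise both compact ordered spaces and compact metric spaces. Abbadini and Hofmann \cite[Theorem~5.16]{AH25} proved that the category $\SMKH$ of the separated ones is \emph{Barr-coexact}, meaning that its dual is Barr-exact. They have recently used this theorem to show that the dual is an infinitary variety \cite{AH26}. That paper quotes coexactness from \cite{AH25}, and we know of no other proof.

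The proof in \cite{AH25} has two long steps. The first, Proposition~4.1, describes the pushout along an embedding. A metric is defined in four pieces, the triangle inequality is verified in eight cases, and the universal property is checked piece by piece. The second, Lemma~5.13, shows that a lower semicontinuous function $\rho$ with $\rho(x,y)=\inf_z(\rho(x,z)+\rho(z,y))$ factors through the points $a$ with $\rho(a,a)=0$. Such a point is found in an intersection of closed sets indexed by finite closed covers and positive numbers, and two averaging arguments show that these sets are non-empty.

In this note we replace both steps. For the first, only \emph{lower bounds} on distances in a pushout are needed, and a single auxiliary metric supplies them all. For the second, we fix $y$ and consider the relation
\[
  u\sqsubseteq v \iff d(u,v)+\rho(v,y)\le\rho(u,y).
\]
When $\rho$ comes from an equivalence corelation, any maximal element above $x$ is a point of the required kind. Here we make use of the metric $d$ of the space, which plays no part in \cite[Lemma~5.13]{AH25}. We also do without the factorisation system, the description of epimorphisms and the classification of quotient objects. Only elementary general topology and category theory are assumed.

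The ingredients have the following origins. Continuous submetrics, their quotients, and the translation of a corelation into the function $\rho$ come from \cite{AH25}, which follows \cite{AR20} in this respect. The formula in Lemma~\ref{l:extension} is a classical device for extending metrics; see \cite{Bin47}, and \cite{Hus10} for a survey of the subject. The order $\sqsubseteq$ is the one behind Ekeland's principle \cite{Eke74,Bro74}. We apply it as one does to obtain Caristi's fixed point theorem \cite{Car76}, and the compactness argument for maximal elements goes back to Wallace \cite{Wal45}. The closest earlier argument is that of Abbadini and Reggio \cite{AR20}, who treat compact ordered spaces by taking a maximal element for the order of the space. For metrics with values in $\{0,\infty\}$, our proof of effectiveness essentially reduces to theirs. A factorisation similar to \cite[Lemma~5.13]{AH25} also occurs in weak KAM theory \cite[Proposition~4.3]{GB24}; we do not use it.

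A category is \emph{coregular} if it has finite colimits and equalisers of cokernel pairs, and its regular monomorphisms are stable under pushout. It is Barr-coexact if, in addition, every equivalence corelation is a cokernel pair (see \cite{Bor94} for the dual notions). After the preliminaries in Section~\ref{s:spaces}, we therefore prove that, in $\SMKH$,
\begin{itemize}
\item finite colimits exist (Section~\ref{s:submetrics}),
\item regular monomorphisms are stable under pushout (Section~\ref{s:coregular}), and
\item every equivalence corelation is a cokernel pair (Section~\ref{s:coexact}).
\end{itemize}
The proof in \cite{AH25} avoids the axiom of choice. We use Zorn's lemma once, and Remark~\ref{r:choice} shows how to remove it in one paragraph.

\section{Metric compact Hausdorff spaces}\label{s:spaces}

Following Lawvere \cite{Law73}, we call $d\colon X\times X\to[0,\infty]$ a \emph{metric} if it vanishes on the diagonal and satisfies $d(x,z)\le d(x,y)+d(y,z)$. It is \emph{separated} if $d(x,y)=d(y,x)=0$ holds only for $x=y$.

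A function $\varphi$ from a topological space to $[0,\infty]$ is \emph{lower semicontinuous} if the sublevel set $\{\varphi\le t\}$ is closed for each $t<\infty$. This is continuity for the upper topology on $[0,\infty]$. It is preserved by finite sums, finite minima, arbitrary suprema, and precomposition with continuous maps.

\begin{definition}
The objects of $\SMKH$, called \emph{separated metric compact Hausdorff spaces}, are the compact Hausdorff spaces $X$ with a separated metric $d=d_X$ that is lower semicontinuous on $X\times X$. The morphisms $f\colon X\to Y$ are the continuous maps with $d_Y(fx,fx')\le d_X(x,x')$ for all $x,x'$. If equality always holds, $f$ is an \emph{embedding}.
\end{definition}

By separation an embedding is injective, so it is an isomorphism onto a closed subspace with the restricted metric. The equaliser of two morphisms is the closed subspace on which they agree. The empty space is initial. The coproduct $X+Y$ is the topological disjoint union, with the given metrics on the summands and distance $\infty$ between them.

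\begin{lemma}\label{l:inf}
Let $K$ and $Y$ be topological spaces, with $K$ compact, and let $\varphi\colon K\times Y\to[0,\infty]$ be lower semicontinuous. Then the infimum $m(y)\coloneqq\inf_{k\in K}\varphi(k,y)$ is attained whenever it is finite, and $m$ is lower semicontinuous.
\end{lemma}

\begin{proof}
If $m(y)<\infty$, the non-empty closed sets $\{k\mid\varphi(k,y)\le t\}$ with $t>m(y)$ form a chain, so they have a common point. Hence, for $t<\infty$, the set $\{m\le t\}$ is the image of $\{\varphi\le t\}$ under the projection $K\times Y\to Y$, which is a closed map.
\end{proof}

\section{Continuous submetrics and pushouts}\label{s:submetrics}

In this section we construct pushouts as quotients of coproducts.

\begin{definition}[\cite{AH25}]
A \emph{continuous submetric} on an object $Z$ of $\SMKH$ is a lower semicontinuous metric $\gamma\le d_Z$, possibly non-separated. The \emph{kernel metric} of a morphism $g\colon Z\to Y$ is the continuous submetric $\kappa_g(z,w)\coloneqq d_Y(gz,gw)$.
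\end{definition}

\begin{lemma}\label{l:quotient}
Every continuous submetric $\gamma$ on $Z$ is the kernel metric of a surjective morphism $p\colon Z\to Z/\gamma$ through which every morphism $g\colon Z\to Y$ with $\kappa_g\le\gamma$ factors uniquely.
\end{lemma}

\begin{proof}
The equivalence relation $\gamma(z,w)=\gamma(w,z)=0$ is closed in $Z\times Z$, so its quotient space $Z/\gamma$ is compact Hausdorff \cite[I.10.4]{Bou66}. Let $p$ be the projection. By the triangle inequality, $d(pz,pw)\coloneqq\gamma(z,w)$ is a well-defined separated metric. Its sublevel sets are the images under $p\times p$ of those of $\gamma$, so they are compact and hence closed. If $\kappa_g\le\gamma$, then $g$ is constant on equivalence classes because $Y$ is separated, and the induced map is continuous and does not increase distances.
\end{proof}

Given morphisms $i\colon A\to X$ and $f\colon A\to B$, call a continuous submetric $\gamma$ on $X+B$ \emph{admissible} if $\gamma(ia,fa)=\gamma(fa,ia)=0$ for all $a\in A$.

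\begin{proposition}\label{p:pushout}
Any two morphisms $i\colon A\to X$ and $f\colon A\to B$ have a pushout
\begin{equation}\label{e:pushout}
\begin{tikzcd}
A \arrow{r}{i} \arrow[swap]{d}{f} & X \arrow{d}{k}\\
B \arrow[swap]{r}{j} & P.
\end{tikzcd}
\end{equation}
The induced morphism $X+B\to P$ is surjective, and its kernel metric is the greatest admissible submetric. In particular, $\SMKH$ has finite colimits.
\end{proposition}

\begin{proof}
The pointwise supremum $\gamma$ of all admissible submetrics is admissible. A morphism $g\colon X+B\to Y$ satisfies $g(ia)=g(fa)$ for all $a$ if and only if $\kappa_g$ is admissible, that is, if and only if $\kappa_g\le\gamma$. By Lemma~\ref{l:quotient}, $(X+B)/\gamma$ is the pushout. Pushouts and an initial object yield all finite colimits.
\end{proof}

\section{Coregularity}\label{s:coregular}

By Proposition~\ref{p:pushout}, each admissible submetric bounds the distances in $P$ from below. The next lemma provides the one we need.

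\begin{lemma}[Extension of submetrics]\label{l:extension}
Let $C$ be a closed subspace of an object $Z$ of $\SMKH$. Every continuous submetric $e$ on $C$ extends to a continuous submetric on $Z$, namely $\gamma\coloneqq\min\{d,\delta\}$, where $d=d_Z$ and
\[
  \delta(z,w)\coloneqq\inf_{c,c'\in C}\big(d(z,c)+e(c,c')+d(c',w)\big).
\]
\end{lemma}

\begin{proof}
The function $\gamma$ lies below $d$, and is lower semicontinuous by Lemma~\ref{l:inf}. Since $e$ is a metric below $d$, on $C\times C$ we have $\delta=e$ and hence $\gamma=e$.

It remains to show $\gamma(z,u)+\gamma(u,w)\ge\gamma(z,w)$. By the triangle inequality for $d$, the sum is at least $d(z,w)$ if both terms are given by $d$, and at least $\delta(z,w)$ if one is given by $d$ and the other by $\delta$. If both are given by $\delta$, it is again at least $\delta(z,w)$, because for $c_1,\dots,c_4\in C$ we have $d(c_2,u)+d(u,c_3)\ge e(c_2,c_3)$ and so
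\[
  e(c_1,c_2)+d(c_2,u)+d(u,c_3)+e(c_3,c_4)\ge e(c_1,c_4).\qedhere
\]
\end{proof}

\begin{proposition}[Pushouts along embeddings]\label{p:gluing}
Suppose that the morphism $i$ in the pushout \eqref{e:pushout} is an embedding.
\begin{enumerate}
\item\label{i:stable} The morphism $j$ is an embedding.
\item\label{i:cross} If $x\in X$, $b\in B$ and $d_P(kx,jb)<\infty$, then some $a\in A$ satisfies
\[
  d_X(x,ia)+d_B(fa,b)\le d_P(kx,jb).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $A$ as a closed subspace of $X$. Apply Lemma~\ref{l:extension} to $Z=X+B$, $C=A+B$, and the kernel metric $e$ of $\binom{f}{1_B}\colon A+B\to B$. The resulting $\gamma$ extends $e$, so it is admissible, and therefore lies below the kernel metric of $X+B\to P$.

For $b,b'\in B$ this gives $d_P(jb,jb')\ge e(b,b')=d_B(b,b')$, which proves~\eqref{i:stable}.

In \eqref{i:cross}, $\gamma(x,b)$ is finite while $d_Z(x,b)=\infty$, so $\gamma(x,b)=\delta(x,b)$. By Lemma~\ref{l:inf} there are $a,c\in C$ with
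\[
  d_P(kx,jb)\ge\delta(x,b)=d_Z(x,a)+e(a,c)+d_Z(c,b)\ge d_Z(x,a)+e(a,b).
\]
As $d_Z(x,a)$ is finite, $a$ lies in $C\cap X=A$, and thus $e(a,b)=d_B(fa,b)$.
\end{proof}

\begin{corollary}\label{c:regmono}
The regular monomorphisms of $\SMKH$ are exactly the embeddings.
\end{corollary}

\begin{proof}
Equalisers are embeddings. Conversely, let $i$ be an embedding and take $f=i$ in \eqref{e:pushout}. If $kx=jx$, then Proposition~\ref{p:gluing}\eqref{i:cross} gives $a\in A$ with $d(x,ia)+d(ia,x)=0$, so $x=ia$. Hence $i$ is the equaliser of $k$ and $j$.
\end{proof}

Since equalisers exist, Proposition~\ref{p:pushout}, Proposition~\ref{p:gluing}\eqref{i:stable} and Corollary~\ref{c:regmono} give the first half of the main theorem.

\begin{theorem}\label{t:coregular}
The category $\SMKH$ is coregular.
\end{theorem}

\section{Barr-coexactness}\label{s:coexact}

We begin with the form of Ekeland's principle that suits our spaces.

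\begin{lemma}[Ekeland's principle]\label{l:ekeland}
Let $X$ be an object of $\SMKH$ and let $h\colon X\to[0,\infty]$ be lower semicontinuous. Write
\[
  u\sqsubseteq v\quad\text{for}\quad d(u,v)+h(v)\le h(u).
\]
If $h(x)<\infty$, there is $a\in X$ with $x\sqsubseteq a$ such that $a\sqsubseteq v$ implies $v=a$.
\end{lemma}

\begin{proof}
The relation $\sqsubseteq$ is reflexive and transitive because $d$ is a metric, and each set $\upset u\coloneqq\{v\mid u\sqsubseteq v\}$ is closed by lower semicontinuity. On $\upset x$ the function $h$ is finite, so there $u\sqsubseteq v\sqsubseteq u$ forces $d(u,v)+d(v,u)=0$, that is, $u=v$. Thus $\upset x$ is a non-empty poset. If $L$ is a non-empty chain in it, then by compactness the sets $\upset u$ with $u\in L$ have a common point, which is an upper bound of $L$. By Zorn's lemma, $\upset x$ has a maximal element $a$.
\end{proof}

An \emph{equivalence corelation} on $X$ is an internal equivalence relation on $X$ in the dual category. Explicitly, it is a jointly epimorphic pair $q_0,q_1\colon X\to S$ for which there are morphisms
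\begin{itemize}
\item $r\colon S\to X$ with $rq_0=rq_1=1_X$ (reflexivity),
\item $s\colon S\to S$ with $sq_0=q_1$ and $sq_1=q_0$ (symmetry),
\item $t\colon S\to P$ with $tq_0=kq_0$ and $tq_1=jq_1$ (transitivity),
\end{itemize}
where $k,j\colon S\to P$ form the pushout \eqref{e:pushout} of $i=q_1$ and $f=q_0$, so that $kq_1=jq_0$. It is \emph{effective} if it is the cokernel pair of some morphism.

Fix an equivalence corelation, write $d=d_X$, and put
\[
  \rho(x,y)\coloneqq d_S(q_0x,q_1y),\qquad E\coloneqq\{a\in X\mid q_0a=q_1a\}.
\]
The function $\rho$ is lower semicontinuous and $E$ is closed. Since $r$, $s$ and $t$ do not increase distances, we obtain, respectively:
\begin{itemize}
\item[(R)] $d\le\rho$, and $q_0$ and $q_1$ are embeddings;
\item[(S)] $\rho(x,y)=d_S(q_1x,q_0y)$, and so $\rho(a,a)=0$ implies $a\in E$;
\item[(T)] if $\rho(u,y)<\infty$, then $\rho(u,v)+\rho(v,y)\le\rho(u,y)$ for some $v\in X$.
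\end{itemize}
For (T), note that $t$ gives $d_P(kq_0u,jq_1y)\le\rho(u,y)$. As $q_1$ is an embedding, Proposition~\ref{p:gluing}\eqref{i:cross} then yields $v\in X$ with $d_S(q_0u,q_1v)+d_S(q_0v,q_1y)\le\rho(u,y)$.

\begin{lemma}\label{l:key}
If $\rho(x,y)<\infty$, then $d(x,a)+d(a,y)\le\rho(x,y)$ for some $a\in E$.
\end{lemma}

\begin{proof}
Let $a$ be the point given by Lemma~\ref{l:ekeland} for $h\coloneqq\rho(-,y)$ and $x$. By (R) and $x\sqsubseteq a$,
\[
  d(x,a)+d(a,y)\le d(x,a)+h(a)\le h(x)=\rho(x,y).
\]
In particular $h(a)$ is finite, so (T) gives $v$ with $\rho(a,v)+h(v)\le h(a)$. By (R) we have $a\sqsubseteq v$, and hence $v=a$. Cancelling $h(a)$ leaves $\rho(a,a)=0$, so $a\in E$ by (S).
\end{proof}

\begin{theorem}\label{t:effective}
All equivalence corelations in $\SMKH$ are effective.
\end{theorem}

\begin{proof}
Let $j_0,j_1\colon X\to Q$ be the cokernel pair of $E\hookrightarrow X$, and let $c\colon Q\to S$ be the morphism with $cj_0=q_0$ and $cj_1=q_1$. For $x,y\in X$ and $n\in\{0,1\}$, we have by (R)
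\[
  d_Q(j_nx,j_ny)\le d(x,y)=d_S(q_nx,q_ny).
\]
Since $j_0$ and $j_1$ agree on $E$, the triangle inequality, Lemma~\ref{l:key} and (S) give
\[
  d_Q(j_nx,j_{1-n}y)\le\inf_{a\in E}\big(d(x,a)+d(a,y)\big)\le\rho(x,y)=d_S(q_nx,q_{1-n}y).
\]
The images of $j_0$ and $j_1$ cover $Q$ by Proposition~\ref{p:pushout}. Therefore $c$ is an embedding, and so a regular monomorphism by Corollary~\ref{c:regmono}. It is also an epimorphism, because $q_0$ and $q_1$ are jointly epimorphic. Hence $c$ is an isomorphism.
\end{proof}

Theorems~\ref{t:coregular} and~\ref{t:effective} together complete the proof of the main theorem.

\begin{theorem}[Abbadini--Hofmann]
The dual of $\SMKH$ is Barr-exact.
\end{theorem}

\section{The symmetric, the ordered and the choice-free versions}

Two further results of \cite{AH25} are covered by the same argument.

\begin{theorem}
The category of symmetric separated metric compact Hausdorff spaces and the category of compact ordered spaces are Barr-coexact.
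\end{theorem}

\begin{proof}
These are the full subcategories of $\SMKH$ given by the symmetric metrics and by the $\{0,\infty\}$-valued metrics, respectively. Each of these classes of metrics is closed under all the constructions used above: restrictions, coproducts, kernel metrics, suprema, quotients and the extension in Lemma~\ref{l:extension}. So the whole proof can be read with ``metric'' restricted to either class.
\end{proof}

Zorn's lemma was used only to find, in the proof of Lemma~\ref{l:key}, a point $a$ with $x\sqsubseteq a$ and $\rho(a,a)=0$. Readers who wish to avoid choice can find this point as follows. The idea of combining a finite cover with the pigeonhole principle is taken from \cite[Lemma~5.13]{AH25}. Minimising $h$ beforehand makes the estimates and the intersection over all covers unnecessary.

\begin{remark}[Avoiding choice]\label{r:choice}
Let $M$ be the set of points where $h=\rho(-,y)$ attains its minimum on the compact set $\upset x$. It is closed and non-empty, and the minimum is finite. For $u\in M$, (T) gives $v$ with $\rho(u,v)+h(v)\le h(u)$. Then $v\in\upset x$ by (R), so minimality forces $v\in M$ and $\rho(u,v)=0$. Thus, for each $n$, there are $u_0,\dots,u_n\in M$ with $\rho$ vanishing on consecutive pairs. By the triangle inequality and (R),
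\[
  \rho(u_l,u_m)\le d(u_l,u_{m-1})+\rho(u_{m-1},u_m)=0\qquad(l<m).
\]
Suppose that $\rho(a,a)>0$ for all $a\in M$. Then the open sets $U$ with $\rho>0$ on $U\times U$ cover $M$, and finitely many of them, say $n$, suffice. One of these contains $u_l$ and $u_m$ for some $0\le l<m\le n$, a contradiction. So some $a\in M\subseteq\upset x$ has $\rho(a,a)=0$.
\end{remark}

\end{document}
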